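# Admissible merging of e-values: infinitely many inputs, and a single copula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang proved that weighted averages are the only admissible way to merge finitely many e-values under all dependence structures. We improve this theorem in two directions.

First, for e-values indexed by any Polish space, the admissible rules are exactly the mixtures. Mixtures no longer dominate all valid rules, and we determine exactly when they do. For sequences we describe all valid Borel rules. We also show that, for universally measurable rules, the characterization of admissibility is independent of ZFC.

Second, for finitely many e-values and rules with $F(1,\dots,1)=1$, validity under one generic copula already forces domination by a weighted average. This copula can be arbitrarily close to independence in total variation.

## 1. Previous results

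An *e-variable* is a nonnegative random variable with mean at most 1. Write $\mathbb R_+=[0,\infty)$. A *weighted average* is a function $e\mapsto\lambda_0+\sum_{k=1}^K\lambda_ke_k$ whose weights are nonnegative and sum to 1.

**Theorem W (Wang [14], Clerico [5]).** *Suppose $F:\mathbb R_+^K\to[0,\infty]$ satisfies $\mathbb E F(X)\le1$ for every finitely valued vector $X$ of e-variables. Then $F$ is dominated by a weighted average. Consequently, the admissible e-merging functions are exactly the weighted averages.*

Vovk and Wang [13] proved the symmetric case, and Wang [14] treated all increasing Borel e-merging functions. Clerico [5] removed monotonicity by a supporting-hyperplane argument. That argument gives the form stated above; see the note after Lemma 5.

Two other works are closely related.

- Larsson, Ramdas and Ruf [11] describe the admissible e-variables for any finite set of moment constraints, for sub-$\psi$ classes, and for group symmetries. For a general infinite set of constraints, they represent e-variables abstractly through a weak closure. That representation does not identify the admissible ones.
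- De Heide [6] shows that a coherent system of admissible finite-dimensional merging functions comes from one summable weight sequence. Each function in such a system reads finitely many inputs.

To my knowledge, no earlier work determines the admissible functions of an infinite family of e-values, or derives the conclusion of Theorem W from a single dependence structure.

## 2. New results

### Setting

Let $T$ be a nonempty Polish space with metric $d$. The set $\mathcal X$ of *paths* is either all Borel functions $T\to\mathbb R_+$ (the *Borel model*) or all continuous ones (the *continuous model*). For $T=\{1,\dots,K\}$ or $T=\mathbb N$, both equal $\mathbb R_+^T$. We write $\mathcal X_b$ for the bounded paths, $\mathbf 1$ for the constant path 1, and $\chi_B$ for the indicator of $B$.

A *field* is a Borel map $X:\Omega\times T\to\mathbb R_+$, with $\Omega$ Polish, all of whose paths lie in $\mathcal X$. Given a Borel probability on $\Omega$, its *mean* is the function $t\mapsto\mathbb E X_t$. It is an *e-field* if its mean is at most $\mathbf 1$. The dependence is arbitrary.

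A *rule* is a map $F:\mathcal X\to[0,\infty]$ such that $F(X)$ is universally measurable on $\Omega$ for every field $X$. A rule is

- *regular* if every $F(X)$ also has the Baire property;
- *valid* if $\mathbb EF(X)\le1$ for every e-field $X$.

For countable $T$, every Borel function on $\mathbb R_+^T$ is a regular rule.

A relation between rules holds *quasi-surely* (q.s.) if it holds almost surely under every e-field. Each bounded path $x$ is an atom of an e-field: take $x$ with small probability and $0$ otherwise. Hence **a q.s. relation holds at every bounded path**, and for finite $T$ it holds everywhere. In general the qualifier is needed, because an e-field equals a given unbounded path with probability zero.

For a Borel measure $\pi$ on $T$ with $\pi(T)\le1$, define the *mixture*
$$M_\pi(x)=1-\pi(T)+\int x\,d\pi .$$
It is regular and valid by Tonelli's theorem.

Let $\mathfrak F$ be a class of rules that contains the mixtures and is closed under the operations
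$$F\mapsto F\vee c\,\chi_{\{e\,:\,e\ge x\}},\qquad c\in\mathbb R_+,\ x\in\mathcal X_b .$$
The class of all regular rules qualifies, since the event $\{X\ge x\}$ is coanalytic. So does the class of Borel functions when $T$ is countable, and so do the increasing members of either class.

A valid $F\in\mathfrak F$ is *admissible in $\mathfrak F$* if every valid $G\in\mathfrak F$ with $G\ge F$ q.s. satisfies $G=F$ q.s.

### Arbitrarily many inputs

**Theorem 1.** *Consider either model, and let $\mathfrak F$ consist of regular rules.*

*(a) A rule $F\in\mathfrak F$ is admissible in $\mathfrak F$ if and only if $F=M_\pi$ q.s. for some $\pi$. The measure $\pi$ is unique.*

*(b) If $T$ is finite, or if $T$ is compact and the model is continuous, every valid rule is dominated by a mixture. In every other case, there are points $t_n$ such that $x\mapsto\liminf_n x(t_n)$ is valid but is not dominated, even q.s., by any mixture.*

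For finite $T$ this is Wang's theorem. For a parameter space such as $\mathbb R^d$, it says that the method of mixtures is the only admissible way to combine an arbitrary family $(E_\theta)$ of e-values.

For sequences, the next theorem identifies the valid rules that mixtures miss. Let $\mathcal L_0$ be the weighted averages of finitely many coordinates of $\mathbb R_+^{\mathbb N}$. For a countable ordinal $\alpha>0$, let $\mathcal L_\alpha$ consist of the functions $\liminf_nG_n$ with all $G_n\in\bigcup_{\beta<\alpha}\mathcal L_\beta$. Then $\mathcal L=\bigcup_{\alpha<\omega_1}\mathcal L_\alpha$ is closed under taking the liminf of a sequence.

**Theorem 2.** *Let $T=\mathbb N$.*

*(a) A Borel rule $F$ is valid if and only if $F\le G$ everywhere for some $G\in\mathcal L$.*

*(b) Every level is needed: for each $\alpha<\omega_1$, some member of $\mathcal L_{\alpha+1}$ is not dominated, even q.s., by any member of $\mathcal L_\alpha$.*

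*(c) A Borel rule $F$ invariant under all permutations of $\mathbb N$ is valid if and only if, for some $\lambda\in[0,1]$,*
$$F(e)\le1-\lambda+\lambda\liminf_ke_k\quad\text{whenever }\liminf_k e_k<\infty .$$

Regularity cannot be removed from Theorem 1 by any proof in ZFC.

**Theorem 3.** *Let $T=\mathbb N$, and let $\mathfrak F$ be all universally measurable functions $\mathbb R_+^{\mathbb N}\to[0,\infty]$. If ZFC is consistent, then the statement "every rule admissible in $\mathfrak F$ is q.s. a mixture" is independent of ZFC.*

### A single dependence structure

A *copula* is a probability measure on $[0,1]^K$ with uniform marginals. For a copula $C$, call an arbitrary function $F:\mathbb R_+^K\to[0,\infty]$ *$C$-valid* if
$$\int F(\varphi_1(u_1),\dots,\varphi_K(u_K))\,C(du)\le1$$
for all nondecreasing, finitely valued $\varphi_k:[0,1]\to\mathbb R_+$ with $\int_0^1\varphi_k\le1$. This requires validity only for finitely valued e-variables with copula $C$.

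**Theorem 4.** *Let $K\ge2$. There is a set $\mathcal G$ of copulas, a dense $G_\delta$ for both weak convergence and total variation, with the following property. For every $C\in\mathcal G$, every $C$-valid $F$ with $F(\mathbf 1)=1$ is dominated by a weighted average.*

*There is no copula for which the condition $F(\mathbf 1)=1$ can be dropped.*

Under arbitrary dependence, raising $F(\mathbf 1)$ to 1 preserves validity, because a vector of e-variables conditioned on $\{X\ne\mathbf 1\}$ is again such a vector. So Theorem 4 contains Theorem W, which its proof uses.

The product $\prod_ke_k$ shows that the conclusion fails for the independence copula. It nevertheless holds for copulas arbitrarily close to independence.

## 3. Proof of Theorem 1

Let $V=\mathcal X_b-\mathcal X_b$ with the supremum norm. Then $\mathbf 1$ is an interior point of the positive cone $\mathcal X_b$. The first lemma is Clerico's argument [5], carried out in $V$.

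**Lemma 5.** *Let $F$ be valid. There is a positive linear functional $\ell$ on $V$ with $\ell(\mathbf 1)\le1$ such that $A(x)=1+\ell(x-\mathbf 1)$ satisfies*
$$\mathbb EF(X)\le A(x)\quad\text{for all }x\in\mathcal X_b\text{ and all fields }X\text{ with mean at most }x.\tag{1}$$
*In particular, $F\le A$ on $\mathcal X_b$.*

*Proof.* Let $D$ be the set of $(x,r)\in\mathcal X_b\times\mathbb R$ such that $r\le\mathbb EF(X)$ for some field $X$ with mean at most $x$. Mixing two fields on the disjoint union of their sample spaces shows that $D$ is convex. It contains $\mathcal X_b\times(-\infty,0]$, so it has nonempty interior. By validity, $(\mathbf 1,1)$ is not an interior point.

The Hahn–Banach theorem gives a nonzero $(\phi,a)\in V^*\times\mathbb R$ with
$$\phi(x)+ar\le\phi(\mathbf 1)+a\quad\text{on }D.$$
Letting $r\to-\infty$ gives $a\ge0$. If $a=0$, then $\phi$ has a local maximum at $\mathbf 1$, so $\phi=0$, a contradiction. Hence $\ell=-\phi/a$ satisfies (1).

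Since $A\ge0$ on the cone $\mathcal X_b$, the functional $\ell$ is positive and $\ell(\mathbf 1)\le1$. Deterministic fields give $F\le A$ on $\mathcal X_b$. ∎

For finite $T$, the same proof using only finitely valued fields needs no measurability and gives Theorem W.

We say that $A$ *supports* $F$ if it is as in Lemma 5. For infinite $T$, two difficulties remain: $\ell$ need not be a countably additive measure, and the bound $F\le A$ covers only bounded paths.

**Lemma 6.** *If $F$ is admissible in $\mathfrak F$ and $A$ supports $F$, then $F=A$ on $\mathcal X_b$.*

*Proof.* Fix $x\in\mathcal X_b$ and put $F'=F\vee A(x)\chi_{\{e\ge x\}}$. We show that $F'$ is valid.

Let $X$ be an e-field, let $S=\{X\ge x,\ F(X)<A(x)\}$, and let $p=\mathbb P(S)$. Then $F'(X)=A(x)$ on $S$, and $F'(X)=F(X)$ off $S$. Also $p\,x(t)\le\mathbb E[X_t\chi_S]\le1$ for all $t$.

If $p=1$, then $x\le\mathbf 1$ and $\mathbb EF'(X)=A(x)\le1$. If $p<1$, the mean of $X$ given $S^c$ is at most $y=(\mathbf 1-px)/(1-p)\in\mathcal X_b$. By (1),
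$$\mathbb EF'(X)\le pA(x)+(1-p)A(y)=A(\mathbf 1)=1 .$$

Thus $F'$ is valid. Admissibility gives $F'=F$ q.s., so $F(x)=F'(x)=A(x)$. ∎

The next fact is classical (Christensen [4]). We include its short proof.

**Lemma 7.** *A finitely additive $\nu:2^{\mathbb N}\to\mathbb R_+$ with the Baire property satisfies $\nu(S)=\sum_{n\in S}\nu(\{n\})$ for all $S\subseteq\mathbb N$.*

*Proof.* The function $\nu'(S)=\nu(S)-\sum_{n\in S}\nu(\{n\})$ is nonnegative, finitely additive, and has the Baire property. It is unchanged by finite modifications of $S$. By the topological zero–one law [9, 8.47], it equals a constant $c$ on a comeager set $H$.

For $r\in\{2,3\}$, each map $u\mapsto u^{-1}(i)$ from $\{1,\dots,r\}^{\mathbb N}$ to $2^{\mathbb N}$ is continuous and open. The preimages of $H$ are therefore comeager, and so they have a common point. Thus $\mathbb N$ can be partitioned into $r$ members of $H$. This gives $\nu'(\mathbb N)=2c=3c$, so $\nu'=0$. ∎

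**Lemma 8.** *If $F$ is regular, $A$ supports $F$, and $F=A$ on $\mathcal X_b$, then $A=M_\pi$ on $\mathcal X_b$ for some $\pi$.*

*Proof.* The vector lattice $V$ contains the constants and generates the Borel $\sigma$-algebra. By the Daniell–Stone theorem, it suffices to show that $\ell(f_n)\to0$ whenever $f_n\in\mathcal X_b$ decrease pointwise to 0.

For $S\subseteq\mathbb N$, put
$$x_S=\sum_{n\in S}(f_n-f_{n+1}).$$
This function is bounded and Borel. In the continuous model, $x_S$ and $f_1-x_S=x_{S^c}$ are both lower semicontinuous, so $x_S$ is continuous. Hence $(S,t)\mapsto x_S(t)$ is a field on $\Omega=2^{\mathbb N}$.

By regularity, the finitely additive function
$$\nu(S)=\ell(x_S)=F(x_S)-A(0)$$
has the Baire property. Lemma 7 gives $\ell(f_n)=\nu(\{n,n+1,\dots\})\to0$. ∎

**Lemma 9.** *If $A$ supports a valid rule $F$ and $A=M_\pi$ on $\mathcal X_b$, then $F\le M_\pi$ q.s.*

*Proof.* Suppose that, for some e-field $X$, we have $F(X)>M_\pi(X)$ on a Borel event $S$ of positive probability. The function $b(t)=\mathbb E[X_t\mid S]$ is Borel and bounded by $1/\mathbb P(S)$. By Tonelli's theorem,
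$$\mathbb E[F(X)\mid S]>\mathbb E[M_\pi(X)\mid S]=M_\pi(b).\tag{2}$$
In the Borel model $b\in\mathcal X_b$, so this contradicts (1).

In the continuous model $b$ need not be continuous, so we first shrink $S$. Choose nonempty compact sets $K_j\subseteq T$ whose union carries $\pi$. Put
$$w_{j,n}=\sup\{|X_s-X_t|:\ t\in K_j,\ s\in T,\ d(s,t)<1/n\}.$$
This is Borel, since a countable dense set of pairs suffices. By continuity and compactness, $w_{j,n}\to0$ pointwise as $n\to\infty$.

Apply Egorov's theorem for each $j$, discarding in total less than half of the probability of $S$. We may then assume that $w_{j,n}\to0$ uniformly on $S$ for every $j$. For this new $S$, (2) still holds, and $b:T\to\mathbb R_+$ is continuous at every point of $\bigcup_jK_j$.

The functions $x_n(t)=\sup_s\{b(s)-n\,d(s,t)\}$ are Lipschitz and satisfy $b\le x_n\le\sup b$. They converge to $b$ at its continuity points, hence $\pi$-a.e. By (1) and bounded convergence,
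$$\mathbb E[F(X)\mid S]\le M_\pi(x_n)\to M_\pi(b),$$
contradicting (2). ∎

**Proof of Theorem 1(a).** Let $F$ be admissible. Lemmas 5, 6 and 8 show that a mixture $M_\pi$ supports $F$. Lemma 9 gives $F\le M_\pi$ q.s., and admissibility gives equality q.s. The values on $\mathcal X_b$ determine $\pi$.

Conversely, let $G$ be valid with $G\ge M_\pi$ q.s., and let $A$ support $G$. Then $M_\pi\le G\le A$ on $\mathcal X_b$. The affine function $A-M_\pi$ is nonnegative on $\mathcal X_b$ and vanishes at the interior point $\mathbf 1$, so it is zero. Lemma 9 gives $G\le M_\pi$ q.s. ∎

**Proof of Theorem 1(b).** In the first two cases all paths are bounded, and $\ell$ is a measure by the Riesz representation theorem. Lemma 5 gives the claim.

In the remaining cases, define $t_n$ and $x_N\in\mathcal X_b$ as follows.

- In the Borel model with $T$ infinite, take distinct points $t_n$ and put $x_N=2\chi_{\{t_n:\,n\ge N\}}$.
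- In the continuous model with $T$ noncompact, take $(t_n)$ with no convergent subsequence and put $x_N(t)=2\big(1-N\,d(t,\{t_n:n\ge N\})\big)^+$.

The rule $F(x)=\liminf_nx(t_n)$ is valid by Fatou's lemma, and $F(x_N)=2$. But $0\le x_N\le2$ and $x_N\to0$ pointwise. So $M_\pi(x_N)\to1-\pi(T)\le1$ for every $\pi$. ∎

## 4. Proof of Theorem 2

### Part (a)

Members of $\mathcal L$ are Borel and valid, by induction and Fatou's lemma. For the converse we use Choquet's capacitability argument. Its combination with liminf-closed classes comes from pathwise superhedging [1, 2]. We give the argument in full.

Let $F$ be Borel and valid, let $Z=[0,\infty]^{\mathbb N}$, and fix $c>1$. Call a function *covered* if it is at most $cG$ on $\mathbb R_+^{\mathbb N}$ for some $G\in\mathcal L$. An increasing limit of a sequence of covered functions is covered, because $\mathcal L$ is closed under liminf.

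It suffices to cover $f=F\wedge N$, extended by zero to $Z$, for each integer $N$. Then $F$ is covered for every $c>1$. So $F\le(1+1/n)G_n$ for some $G_n\in\mathcal L$, and hence $F\le\liminf_nG_n$.

Suppose $f$ is not covered. The nonempty Borel set
$$H=\{(z,r)\in Z\times[0,N]:r\le f(z)\}$$
equals $\phi(\mathbb N^{\mathbb N})$ for some continuous map $\phi$ [9, 13.7]. For $\Sigma\subseteq\mathbb N^{\mathbb N}$, put
$$h_\Sigma(z)=\sup\{r:(z,r)\in\phi(\Sigma)\},\qquad\sup\emptyset=0.$$
Then $h_{\mathbb N^{\mathbb N}}=f$, and increasing unions of sets give increasing limits of functions. We can therefore choose integers $n_1,n_2,\dots$ successively so that no $h_{\Sigma_j}$ is covered, where
$$\Sigma_j=\{\sigma:\sigma_i\le n_i\text{ for }i\le j\}.$$

Let $C_j$ be the closure of the projection of $\phi(\Sigma_j)$ to the compact space $[0,\infty]^j\times[0,N]$. Define
$$u_j(z)=\sup\{r:(z_1,\dots,z_j,r)\in C_j\}.$$
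The $u_j$ are bounded and upper semicontinuous, and they decrease in $j$. Each depends only on the first $j$ coordinates and satisfies $u_j\ge h_{\Sigma_j}$.

We claim that $\lim_ju_j\le f$. If $u_j(z)\downarrow r>0$, we can choose $\sigma^j\in\Sigma_j$ with $\phi(\sigma^j)\to(z,r)$. Since $\sigma^j_i\le n_i$ for $j\ge i$, a subsequence of $(\sigma^j)$ converges in $\mathbb N^{\mathbb N}$. Thus $(z,r)\in H$, which proves the claim.

Let $\mathcal P$ be the set of probabilities on $Z$ under which all coordinates have mean at most 1. It is weakly compact, because $Z$ is compact and the means are lower semicontinuous. Its members are concentrated on $\mathbb R_+^{\mathbb N}$.

Since $u_j$ is not covered, no weighted average dominates $u_j/c$ on $\mathbb R_+^j$. Applying Theorem W and appending zero coordinates gives $P_j\in\mathcal P$ with $\int u_j\,dP_j>c$. Pass to a subsequence converging to $P\in\mathcal P$. For each $i$,
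$$\int u_i\,dP\ge\limsup_j\int u_i\,dP_j\ge c.$$
Letting $i\to\infty$ gives $\int F\,dP\ge\int f\,dP\ge c>1$, a contradiction. ∎

### Part (b)

We encode Borel sets by iterated limits, in the spirit of Katětov [8].

*Claim.* For each Borel set $B\subseteq2^{\mathbb N}$, there are $G\in\mathcal L$ and a continuous $\psi:2^{\mathbb N}\to\{0,2\}^{\mathbb N}$ such that, for all $z$,
$$G(\psi(z))=2\chi_B(z),\qquad G(2\cdot\mathbf 1-\psi(z))=2-2\chi_B(z).\tag{3}$$

For clopen $B$, take $\psi(z)=2\chi_B(z)\mathbf 1$ and $G(e)=e_1$. Now suppose that $\chi_{B_n}\to\chi_B$ pointwise and that $(G_n,\psi_n)$ works for $B_n$. Identify $\mathbb N$ with $\mathbb N^2$, let $\psi(z)$ have $n$th row $\psi_n(z)$, and put
$$G(e)=\liminf_nG_n(e_{n,\cdot}).$$
By induction on the level, injective relabelling of coordinates preserves $\mathcal L$. So $G\in\mathcal L$, and (3) holds. The monotone class theorem proves the claim.

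Now let $F$ be valid with $F\ge G$ on $\{0,2\}^{\mathbb N}$. For $x$ in this set, a fair choice between $x$ and $2\cdot\mathbf 1-x$ is an e-field. Hence $F(x)+F(2\cdot\mathbf 1-x)\le2$. Together with (3), this forces
$$F\circ\psi=2\chi_B.\tag{4}$$

Suppose (b) fails at $\alpha$. Then each member of $\mathcal L_{\alpha+1}$ is dominated on $\{0,2\}^{\mathbb N}$ by a member of $\mathcal L_\alpha$. By induction, so is each member of $\mathcal L$: if $G_n\le H_n\in\mathcal L_\alpha$ there, then $\liminf G_n\le\liminf H_n\in\mathcal L_{\alpha+1}$ there.

A liminf is a double limit of finite minima. Hence all members of $\mathcal L_\alpha$ have Baire class at most some fixed countable ordinal $\xi$. By (4), the indicator of every Borel subset of $2^{\mathbb N}$ would have Baire class at most $\xi$. This contradicts the fact that the Borel hierarchy does not collapse [9, 22.4 and 24.3]. ∎

### Part (c)

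Sufficiency follows from Fatou's lemma. For necessity, let $A$ support $F$ and put $\lambda=\ell(\mathbf 1)$. Fix $e$ with $a=\liminf_k e_k<\infty$, and fix $\varepsilon>0$.

For each $k$ with $e_k>a+\varepsilon$, choose a finite set $B_k\subset\mathbb N$ with $|B_k|\ge\max(2,e_k/\varepsilon)$, making these sets disjoint. Place $e_k$ at a uniformly random position in $B_k$. Infinitely many positions and infinitely many entries of $e$ remain. Match them in order.

The resulting field $X$ is a random permutation of $e$, and every coordinate has mean at most $a+2\varepsilon$. By (1),
$$F(e)=\mathbb EF(X)\le1-\lambda+\lambda(a+2\varepsilon).$$
Let $\varepsilon\downarrow0$. ∎

## 5. Proof of Theorem 3

**The statement is consistent.** Larson [10] proved that, under the Filter Dichotomy, no universally measurable, finitely additive probability $2^{\mathbb N}\to[0,1]$ vanishes on all singletons. The Filter Dichotomy is consistent relative to ZFC [3].

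Under this axiom, Lemma 7 holds for universally measurable $\nu$, since otherwise $\nu'/\nu'(\mathbb N)$ would be such a probability. The proof of Theorem 1(a) used the Baire property only through Lemma 7. Its conclusion therefore holds for the present class $\mathfrak F$.

**Its negation is consistent.** Assume the continuum hypothesis. We follow Mokobodzki's construction of medial limits [12], and then show that the resulting rule is admissible.

For sequences in $\mathcal L_0$, write $(M_n)\preceq(N_n)$ if, for every $j$, we have $M_n\in\operatorname{conv}\{N_i:i\ge j\}$ for all large $n$. This relation is reflexive and transitive. It implies, pointwise,
$$\liminf N_n\le\liminf M_n\le\limsup M_n\le\limsup N_n.$$
Every chain $M^1\succeq M^2\succeq\cdots$ of such sequences has a lower bound. For its $n$th term, take a term of $M^n$ late enough to lie in $\operatorname{conv}\{M^m_i:i\ge n\}$ for all $m\le n$.

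We also use [7, Lemma A1.1]: for any $\mathbb R_+$-valued random variables $f_n$, there are $g_n\in\operatorname{conv}\{f_i:i\ge n\}$ that converge a.s. in $[0,\infty]$.

Enumerate all Borel probabilities on $\mathbb R_+^{\mathbb N}$ as $(P_\alpha)_{\alpha<\omega_1}$. Start from the sequence of coordinate maps and apply these two facts recursively. This gives a $\preceq$-decreasing family $(M^\alpha)_{\alpha<\omega_1}$ such that $(M^\alpha_n)_n$ converges $P_\alpha$-a.s. Put
$$\Phi=\sup_{\alpha<\omega_1}\liminf_nM_n^\alpha.$$
Then $\Phi(e)\ge\liminf_ne_n$. Moreover, for every $\alpha$,
$$\liminf_nM_n^\alpha\le\Phi\le\limsup_nM_n^\alpha\quad\text{everywhere}.\tag{5}$$
Thus $\Phi=\lim_nM_n^\alpha$ holds $P_\alpha$-a.s. So $\Phi$ is universally measurable, and it is valid by Fatou's lemma. By the proof of Theorem 1(b), with $t_n=n$, it is not q.s. a mixture.

It remains to prove admissibility. Suppose $G$ is valid, $G\ge\Phi$ q.s., and $P_\alpha(G>\Phi)>0$ for the law $P_\alpha$ of some e-field. By Egorov's theorem, there is a Borel set $S\subseteq\{G>\Phi\}$ of positive probability on which $\Phi$ is bounded and $M_n^\alpha\to\Phi$ uniformly.

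Let $Q=P_\alpha(\cdot\mid S)$ and let $b$ be its mean. Put $p=P_\alpha(S)/2$ and $y=(\mathbf 1-pb)/(1-p)\in\mathcal X_b$. The law $R=pQ+(1-p)\delta_y$ has mean $\mathbf 1$, so
$$p\int M_n^\alpha\,dQ+(1-p)M_n^\alpha(y)=1.$$
The integral converges to $\int\Phi\,dQ$. Hence $M_n^\alpha(y)$ converges, and by (5) its limit is $\Phi(y)$. Therefore $\int\Phi\,dR=1$ and $\int G\,dR>1$, contradicting the validity of $G$. ∎

## 6. Proof of Theorem 4

The idea is that a generic copula contains a small copy of every finite dependence pattern in its tails.

**Step 1: construction of $\mathcal G$.** A *pattern* $\tau$ consists of an integer $n\ge1$ and linear orders $\prec_1,\dots,\prec_K$ on $\{0,1,\dots,n\}$. There are countably many patterns.

Given $\tau$ and $\varepsilon\in(0,1)$, partition $[0,1]$, for each $k$, into intervals $I_{k,0},\dots,I_{k,n}$ arranged in the order $\prec_k$, with lengths
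$$|I_{k,0}|=1-\varepsilon,\qquad|I_{k,i}|=\varepsilon/n\quad(i\ge1).$$
The boxes $R_i=\prod_kI_{k,i}$ are disjoint. For $\delta\in(0,1)$, let $O(\tau,\delta)$ be the set of copulas $C$ such that, for some $\varepsilon$,
$$C(R_0)>1-\varepsilon-\delta\varepsilon,\qquad C(R_i)>(1-\delta)\varepsilon/n\quad(1\le i\le n).\tag{6}$$
The boundary of a box is null for every copula. So $O(\tau,\delta)$ is weakly open, and hence also open in total variation.

We show that it is dense in total variation. Take any copula $C$ and any $\varepsilon$. The $k$th marginal of the restriction $C|_{R_0}$ is at most Lebesgue measure on $I_{k,0}$. Let $\rho_k$ be the difference. Its mass $\rho=1-\varepsilon-C(R_0)$ does not depend on $k$. Put
$$C'=C|_{R_0}+\rho^{1-K}\rho_1\otimes\cdots\otimes\rho_K+\frac\varepsilon n\sum_{i=1}^n\operatorname{Unif}(R_i),$$
omitting the middle term if $\rho=0$.

Then $C'$ is a copula with $C'(R_0)=1-\varepsilon$ and $C'(R_i)=\varepsilon/n$ for $i\ge1$. So $C'\in O(\tau,\delta)$. Also
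$$\sup_B|C(B)-C'(B)|\le1-C(R_0)\le K\varepsilon,$$
which proves density.

Let $\mathcal G$ be the intersection of the sets $O(\tau,\delta)$ over all patterns $\tau$ and all rational $\delta\in(0,1)$. The copulas form a complete metric space in total variation. By Baire's theorem, $\mathcal G$ is dense in total variation, hence also weakly dense. It is a $G_\delta$ in both topologies.

**Step 2: domination.** Let $C\in\mathcal G$ and $F(\mathbf 1)=1$. Suppose that no weighted average dominates $F$. By Theorem W, some finitely supported law has mean at most $\mathbf 1$ and gives $F$ expectation greater than 1.

Decrease its weights slightly to positive rationals, and move the remaining mass to the point $0$. This yields points $x^1,\dots,x^n$, with repetitions allowed, such that
$$\frac1n\sum_{i=1}^nx^i\le\mathbf 1,\qquad s:=\frac1n\sum_{i=1}^nF(x^i)>1.$$

Put $x^0=\mathbf 1$. Choose a pattern $\tau$ in which $i\prec_kj$ implies $x_k^i\le x_k^j$. Choose a rational $\delta\in(0,1)$ with $(1-\delta)s>1+\delta$, and then $\varepsilon$ satisfying (6).

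Let $\varphi_k=x_k^i$ on $I_{k,i}$. Each $\varphi_k$ is nondecreasing and has integral at most 1. However,
$$\int F(\varphi_1(u_1),\dots,\varphi_K(u_K))\,C(du)\ \ge\ \sum_{i=0}^nC(R_i)F(x^i)\ \ge\ 1-\varepsilon-\delta\varepsilon+(1-\delta)\varepsilon s\ >\ 1.$$
So $F$ is not $C$-valid.

**Step 3: the normalization is necessary.** Let $C$ be any copula, and put $q=C(u_1\ge\frac12,\ u_2\ge\frac12)\le\frac12$. A nondecreasing $\varphi\ge0$ with integral at most 1 satisfies $\{\varphi\ge2\}\subseteq[\frac12,1]$.

If $q<\frac12$, choose $c>2$ with $cq\le1$. Then $c\,\chi_{\{e_1\wedge e_2\ge2\}}$ is $C$-valid. It exceeds every weighted average at $(2,\dots,2)$.

If $q=\frac12$, then $C(u_1\vee u_2\ge\frac12)=\frac12$, so $2\chi_{\{e_1\vee e_2\ge2\}}$ is $C$-valid. It equals 2 at both $(2,0,1,\dots,1)$ and $(0,2,1,\dots,1)$. These points have midpoint $\mathbf 1$, so no weighted average dominates it. ∎
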